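\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,capt-of}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bp}{\boldsymbol p}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\be}{\boldsymbol e}
\newcommand{\PS}{\mathcal P_S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Rni}{R^{\mathrm{ni}}}
\newcommand{\Rpub}{R^{\mathrm{pub}}}
\newcommand{\Rint}{R^{\mathrm{int}}}

\title{Sharp Minimax Rates for Entropy and Power Sums under Local Differential Privacy, with and without Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

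\begin{document}
\maketitle

\begin{abstract}
Issartel recently proved a general lower bound for estimating additive functionals of a discrete distribution under non-interactive $\alpha$-local differential privacy, with $\alpha<1$. It gives the minimax rates for Shannon entropy and power sums up to log factors. We remove the variance term from this bound and extend it to every $\alpha>0$ and to fully interactive mechanisms. Together with a polynomial approximation estimator, this determines the minimax risk for entropy up to universal constants, for every alphabet size, sample size and privacy level, both with and without interaction. We do the same for power sums with exponent in $(0,2)$, with one restriction: for exponents above one, non-interactive mechanisms without shared randomness need an alphabet of polynomial size. For $\alpha\le1$ we prove that this restriction is necessary.
\end{abstract}

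\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be independent draws from an unknown vector $\bp$ in the simplex $\PS$ of probability distributions on $[S]=\{1,\dots,S\}$, where $S\ge2$. We wish to estimate an additive functional $F_\varphi(\bp)=\sum_k\varphi(p_k)$ in quadratic risk. The main examples are Shannon entropy and the power sums,
\[
H(\bp)=-\sum_{k\in[S]}p_k\log p_k,\qquad\qquad F_\gamma(\bp)=\sum_{k\in[S]}p_k^\gamma .
\]
When the sample is observed, their minimax rates are known \cite{WY,JVHW,HJW}. The proofs use polynomial approximation for the upper bounds and moment matching for the lower bounds, a method that comes from Gaussian models \cite{LNS,CL}; see also \cite{CCT}.

\textit{Earlier work under local differential privacy (LDP).} Under $\alpha$-LDP, the statistician sees only randomized messages sent by the holders of the data \cite{DJW}. Bounds for entropy were given in \cite{BH,AZ} and bounds for power sums in \cite{BI}, with polynomial gaps. The closest work to ours is that of Issartel \cite{Iss}, who closed these gaps for non-interactive mechanisms and $\alpha<1$. His main theorem bounds the risk from below by a polynomial approximation error minus a variance term. The resulting rates match those of plug-in estimators up to log factors, and he asks for the exact rates \cite[Sections 4.5 and 5.4]{Iss}. Both \cite{BI} and \cite{Iss} suggest polynomial approximation as a route to better estimators. Moment matching was also used under LDP in \cite{CGKM}, for counting distinct elements.

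\textit{Contributions and organization.} Section~\ref{sec:challenges} describes the obstacles to sharp rates. Section~\ref{sec:general} states two general lower bounds. The first strengthens the main theorem of \cite{Iss}: it has no variance term, and it allows arbitrary interaction, every $\alpha>0$, and a larger family of priors. Sections~\ref{sec:entropy} and~\ref{sec:power} give the minimax rates for entropy and power sums up to constants; see Tables~\ref{tab:entropy} and~\ref{tab:power}. One case remains unresolved, and it is described in Section~\ref{sec:open}. The general bounds are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and the rates in the appendices.

\textit{A preview for entropy.} As $S\to\infty$, entropy can be estimated consistently under $\alpha$-LDP if and only if
\begin{equation}\label{eq:complexity}
n\ \gg\ \frac{e^\alpha}{(e^\alpha-1)^2}\,\frac{S^2}{\log^3S}+\frac{S}{\log S},
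\end{equation}
whether or not interaction is allowed. The second term is the non-private threshold. For $\alpha\le1$, the threshold is $S^2/(\alpha^2\log^3S)$. This is smaller by a factor $\log^3S$ than the sample size needed to learn $\bp$ in total variation \cite{DJW}.

\subsection{Statistical model and minimax risk}

We consider three nested classes of mechanisms. In each of them, $Z$ denotes everything that the statistician observes.
\begin{itemize}
\item \emph{Non-interactive} (ni). The users independently release $Z_i\sim K_i(\cdot\mid X_i)$, where the kernels are fixed and $K_i(\cdot\mid x)\le e^\alpha K_i(\cdot\mid x')$ for all $x,x'$. This is the class studied in \cite{Iss}.
\item \emph{Non-interactive with shared randomness} (pub). The kernels may also depend on a public random variable, independent of the data.
\item \emph{Interactive} (int). Given $X_{1:n}=x_{1:n}$, the transcript $Z$ has a density, with respect to a fixed measure, of the form
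\begin{equation}\label{eq:model}
\prod_{i=1}^nq_i(\cdot\mid x_i),\qquad\text{where }\ 0\le q_i(\cdot\mid x)\le e^\alpha q_i(\cdot\mid x')\ \text{ for all }i,x,x'.
\end{equation}
\end{itemize}
The last class contains the sequentially interactive mechanisms. It also contains the fully interactive (blackboard) protocols, in which a user may speak many times within a total budget $\alpha$. There, $q_i$ is the product of the conditional densities of the messages of user $i$; see \cite{DR,LCH}. Our interactive upper bounds need only two rounds, with each user speaking once, so our interactive rates are also the rates for the sequentially interactive class.

For $\star\in\{\mathrm{ni},\mathrm{pub},\mathrm{int}\}$, let
\[
R^\star(F)=\inf\ \sup_{\bp\in\PS}\E_{\bp}\big[(\widehat F(Z)-F(\bp))^2\big],
\]
where the infimum is over mechanisms in the class $\star$ and estimators $\widehat F$. Thus $\Rint\le\Rpub\le\Rni$. The effective sample size and the noise scales are
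\begin{equation}\label{eq:scales}
\psi=e^\alpha+e^{-\alpha}-2,\qquad N=1\vee n\psi,\qquad \lambda(u)=\sqrt{\frac uN}\vee\frac un,\qquad \sigma=\lambda(1)\le1 .
\end{equation}
We have $\psi\asymp\alpha^2$ for $\alpha\le1$, and $\psi\asymp e^\alpha$ for $\alpha\ge1$. The rates are expressed through
\begin{equation}\label{eq:rho}
s=S\wedge\sigma^{-1},\qquad \ell=\log(es),\qquad \rho=\frac{\lambda(\ell)}{\ell^2}=\frac1{\sqrt{N\ell^3}}\vee\frac1{n\ell}.
\end{equation}
For $u\ge1$ we have $\sqrt u\,\sigma\le\lambda(u)\le u\sigma$. In particular $\sigma\ell^{-3/2}\le\rho\le\sigma$.

\section{Challenges in deriving sharp rates under LDP}\label{sec:challenges}

This section is informal. It describes three points where the lower bound argument of \cite{Iss} has to be changed.

\textit{Dependent messages.} The comparison of mixtures in \cite{Iss} uses an orthogonal expansion that relies on the independence of the messages. Under interaction we keep only the fact that the likelihood is a polynomial along any line of distributions. We bound this polynomial at complex arguments and apply Cauchy's inequality.

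\textit{Fluctuations under the priors.} The method of two fuzzy hypotheses requires the functional to concentrate under each prior, and this produces the variance term. We compare means instead, as in \cite{CL}. The error in this comparison is the total variation distance between the mixtures times the oscillation of the functional. A chain of two-point bounds shows that this oscillation is itself controlled by the risk, so the error can be absorbed.

\textit{The mass constraint.} The priors of \cite{Iss} use $m$ pairs of symbols, each pair having mass $2b$, which forces $mb\le1/2$. As in the non-private case \cite{WY}, sharp bounds on large alphabets need probabilities that range over $[0,b]$ but have a much smaller mean. We therefore allow priors that leave the simplex with small probability.

\section{Two general lower bounds}\label{sec:general}

\subsection{A lower bound via moment matching}

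Fix $\bp\in\PS$ and vectors $\bv_1,\dots,\bv_m\in\mathbb R^S$, each with coordinates summing to zero and with $\|\bv_j\|_1\le2b$. For $\bt\in[0,1]^m$, put $\bp(\bt)=\bp+\sum_jt_j\bv_j$. Let $\bar\bp(\bt)=\bp(\bt)$ if this vector is in $\PS$, and $\bar\bp(\bt)=\bp$ otherwise.

\begin{definition}\label{def:adm}
Two probability measures $\mu_0,\mu_1$ on $[0,1]$ are \emph{$L$-admissible} if their first $L$ moments agree and the following holds for each $j\in[m]$. Draw independently $t_k\sim\mu_1$ for $k<j$ and $t_k\sim\mu_0$ for $k>j$. Then, with probability at least $1-8^{-L}$, the segment $\{\bp(\bt):t_j\in[0,1]\}$ lies in $\PS$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $F:\PS\to\mathbb R$ be continuous, $n\ge1$ and $\alpha>0$. Let $L$ be an integer such that
\begin{equation}\label{eq:cond}
L\ge\log_2(2m),\qquad\qquad b\le\lambda(L)/44 .
\end{equation}
Then, for every $L$-admissible pair $\mu_0,\mu_1$,
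\[
\Rint(F)\ \ge\ \frac1{16}\Big(\E_{\bt\sim\mu_1^{\otimes m}}F(\bar\bp(\bt))-\E_{\bt\sim\mu_0^{\otimes m}}F(\bar\bp(\bt))\Big)^2 .
\]
\end{theorem}

Following \cite{Iss}, define the pair profile $\varphi_b(t)=\varphi(b(1+t))+\varphi(b(1-t))$. Let $E_L(\varphi_b)$ be its best uniform approximation error on $[0,1]$ by polynomials of degree at most $L$. Let $\be_k\in\PS$ be the point mass at $k$.

\begin{corollary}\label{cor:pair}
If $\varphi$ is continuous, $2m\le S$, $2mb\le1$ and \eqref{eq:cond} holds, then
\[
\Rint(F_\varphi)\ \ge\ \frac{m^2}4\,E_L^2(\varphi_b).
\]
\end{corollary}

\begin{proof}
Take $p_1=\dots=p_{2m}=b$ and $\bv_j=b(\be_{2j-1}-\be_{2j})$. (If $2m=S$, the statement is understood with $2mb=1$, so that such a $\bp$ exists.) Then $\bp(\bt)\in\PS$ for all $\bt$. By the duality between approximation and moment matching \cite[Lemma 1]{Iss}, there are $\mu_0,\mu_1$ with the same first $L$ moments and $\int\varphi_b\,d(\mu_1-\mu_0)=2E_L(\varphi_b)$. Apply Theorem~\ref{thm:main}.
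\end{proof}

\paragraph{Discussion.} For comparison, Theorem 1 of \cite{Iss} gives, for $\alpha<1$,
\[
\Rni(F_\varphi)\ \ge\ \frac{m^2}4\Big[\frac38E_L^2(\varphi_b)-\frac{(\max\varphi_b-\min\varphi_b)^2}m\Big]_+ .
\]
Its condition on $L$ is the same as ours. Its condition on $b$ is $b\lesssim\sqrt{L/(n\alpha^2)}$, with a larger numerical constant than in \eqref{eq:cond}. Like that theorem, ours holds for the risk restricted to the vectors $\bar\bp(\bt)$, since the proof uses no others.

\subsection{A complementary lower bound without interaction}

The next result extends \cite[Theorem 2]{Iss} to all $\alpha>0$ and to shared randomness. Its proof is the random sign argument of that paper, with one heavy symbol added.

\begin{theorem}\label{thm:local}
Let $\varphi:[0,1]\to\mathbb R$, $2m<S$ and $0<b\le1/(4m)$. If $t,t'\in[0,1]$ satisfy $16Nmb^2(t-t')^2\le1$, then
\[
\Rpub(F_\varphi)\ \ge\ \frac{m^2}{16}\,|\varphi_b(t)-\varphi_b(t')|^2 .
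\]
\end{theorem}

\section{Shannon entropy estimation under LDP}\label{sec:entropy}

\subsection{The minimax rate}

\begin{theorem}\label{thm:entropy}
For all $S\ge2$, $n\ge1$ and $\alpha>0$, with universal constants,
\begin{align*}
\Rni(H)\ \asymp\ \Rpub(H)&\ \asymp\ \log^2(1+S\rho)+\frac{\log^2S}n+\frac{s\log^2(eN)}N,\\
\Rint(H)&\ \asymp\ \log^2(1+S\rho)+\frac{\log^2S}n+\frac{\log^2(eN)}N .
\end{align*}
\end{theorem}

The estimator uses three groups of users. The first gives a rough value of each $p_k$. Near this value, $-x\log x$ is replaced by a polynomial, which is written as a linear term plus a remainder. The second group estimates the remainders without bias, and the third estimates the sum of the linear terms. Interaction is used only in this last step.

\subsection{Discussion of the rates}

Table~\ref{tab:entropy} shows the range in which the question of \cite[Section 4.5]{Iss} is posed. The lower bound of \cite[Corollary 3]{Iss} is attained there, which answers the question positively.

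\begin{center}
\captionof{table}{Entropy, for $\alpha<1$ and $n_\alpha:=n\alpha^2\ge S^2\log S$.}\label{tab:entropy}
\smallskip
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{@{}lcc@{}}
\toprule
& Plug-in bound \cite{Iss} & Minimax rate (Theorem~\ref{thm:entropy})\\
\midrule
Non-interactive & $\dfrac{S^2\log^2n_\alpha}{n_\alpha}$ & $\dfrac{S^2}{n_\alpha\log^3S}+\dfrac{S\log^2n_\alpha}{n_\alpha}$\\
Interactive & $\dfrac{S^2\log^2n_\alpha}{n_\alpha}$ & $\dfrac{S^2}{n_\alpha\log^3S}+\dfrac{\log^2n_\alpha}{n_\alpha}$\\[6pt]
\bottomrule
\end{tabular}
\end{center}

For smaller samples, the lower bound of \cite[Corollary 1]{Iss} levels off at $\log^{-4}S$, while the true risk keeps growing. It is of order one at $n_\alpha=S^2/\log^3S$, and of order $\log^2S$ when $n_\alpha\le S^{2-\epsilon}$. In general, as $S\to\infty$, the risk tends to zero exactly when $S\rho\to0$. This forces $\ell\asymp\log S$ and is equivalent to \eqref{eq:complexity}. Interaction leaves this threshold unchanged, but for $\alpha\le1$ it gains a factor of order $S$ when $n_\alpha$ is very large. Letting $\alpha\to\infty$ gives back the non-private rate of \cite{WY,HJW}.

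\section{Power-sum estimation under LDP}\label{sec:power}

\subsection{The minimax rates}

\begin{theorem}\label{thm:power}
Let $S\ge2$, $n\ge1$ and $\alpha>0$.
\begin{enumerate}
\item[(i)] For $\gamma\in(0,1)$, the risks $\Rni(F_\gamma)$, $\Rpub(F_\gamma)$ and $\Rint(F_\gamma)$ are all
\[
\asymp_\gamma\ \big(S^2\rho^{2\gamma}\wedge S^{2-2\gamma}\big)+\frac{S^{2-2\gamma}}n .
\]
\item[(ii)] For $\gamma\in(1,2)$,
\begin{align*}
\Rpub(F_\gamma)&\ \asymp_\gamma\ \big(S^2\rho^{2\gamma}\wedge\rho^{2\gamma-2}\big)+\frac1n+\frac{1+s^{3-2\gamma}}N,\\
\Rint(F_\gamma)&\ \asymp_\gamma\ \big(S^2\rho^{2\gamma}\wedge\rho^{2\gamma-2}\big)+\frac1n+\frac1N .
\end{align*}
\item[(iii)] For $\gamma\in(1,2)$ and $A>0$, we have $\Rni(F_\gamma)\asymp_{\gamma,A}\Rpub(F_\gamma)$ whenever $S\le\sigma^{-A}$.
\end{enumerate}
\end{theorem}

\begin{center}
\captionof{table}{Power sums, for $\alpha\le1$ and $n_\alpha\ge2$. Without shared randomness, the non-interactive entry of the last row requires $\log S=O(\log n_\alpha)$.}\label{tab:power}
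\smallskip
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{@{}lcc@{}}
\toprule
Regime & Non-interactive & Interactive\\
\midrule
$\gamma<1$ & $\dfrac{S^2}{(n_\alpha\log^3S)^\gamma}\wedge S^{2-2\gamma}$ & same\\
$\gamma>1$, \ $n_\alpha\ge\dfrac{S^2}{\log^3S}$ & $\dfrac{S^2}{(n_\alpha\log^3S)^\gamma}+\dfrac{1+S^{3-2\gamma}}{n_\alpha}$ & $\dfrac{S^2}{(n_\alpha\log^3S)^\gamma}+\dfrac1{n_\alpha}$\\
$\gamma>1$, \ $n_\alpha\le\dfrac{S^2}{\log^3S}$ & $\dfrac1{(n_\alpha\log^3n_\alpha)^{\gamma-1}}$ & same\\[6pt]
\bottomrule
\end{tabular}
\end{center}

\subsection{Discussion of the rates}

The polynomial orders in the non-interactive column of Table~\ref{tab:power} are those of \cite{BI,Iss}. For $\gamma<1$ and $n_\alpha\ge S^2\log S$, the non-interactive lower bound of \cite{Iss} already has the right log factor. For $\gamma\in(1,3/2)$ and large $n_\alpha$, interaction gains the polynomial factor $S^{3-2\gamma}$.

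The condition on $S$ in part (iii) cannot be dropped.

\begin{theorem}\label{thm:huge}
Let $\gamma\in(1,2)$ and $\alpha\le1$. There is a constant $C_\gamma$ such that, if $N\ge C_\gamma$ and $D:=\log S/\log N\ge C_\gamma$, then
\[
\Rni(F_\gamma)\ \gtrsim_\gamma\ \frac{(D\wedge N)^{(\gamma-1)/2}}{(N\log^3N)^{\gamma-1}}\ \asymp_\gamma\ (D\wedge N)^{(\gamma-1)/2}\,\Rpub(F_\gamma).
\]
\end{theorem}

Thus, for $\alpha\le1$ and $N\to\infty$, the ratio $\Rni(F_\gamma)/\Rpub(F_\gamma)$ stays bounded if and only if $\log S=O(\log N)$.

\subsection{Open question}\label{sec:open}

We do not determine the order of $\Rni(F_\gamma)$ when $\gamma\in(1,2)$ and $S$ grows faster than every power of $1/\sigma$. For $\alpha\le1$, Theorem~\ref{thm:huge} shows that a new factor appears, but we do not claim that its exponent of $D$ is optimal.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Fix a mechanism satisfying \eqref{eq:model} and an estimator $\widehat F$ with maximal risk $r^2<\infty$. For $\bv\in\mathbb C^S$, write $q_i(\bv)=\sum_xv_x\,q_i(\cdot\mid x)$ and $Q_{\bv}=\prod_iq_i(\bv)$. For $\bp\in\PS$, the function $Q_{\bp}$ is the density of $Z$. Expanding the product shows that
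\begin{equation}\label{eq:mass}
\int Q_{\bv}=\Big(\sum_xv_x\Big)^n\qquad\text{for every }\bv\in\mathbb C^S .
\end{equation}
We will also use the elementary inequality
\begin{equation}\label{eq:psi}
(y-y')^2\le2(y-1)^2+2(y'-1)^2\le2\psi(y+y'),\qquad y,y'\in[e^{-\alpha},e^\alpha].
\end{equation}

\subsection{Controlling privatized mixtures}

\begin{lemma}\label{lem:complex}
Let $\bp,\bp'\in\PS$, $b=\|\bp'-\bp\|_\TV$, $z\in\mathbb C$ and $\bp_z=\bp+z(\bp'-\bp)$. Then
\[
\int\frac{|Q_{\bp_z}|^2}{Q_{\bp}}\le e^{4Nb^2|z|^2},\qquad\qquad\int|Q_{\bp_z}|\le\exp\big(2Nb^2|z|^2\wedge2nb|z|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:model}, every $Q_{\bv}$ vanishes where $Q_{\bp}$ does, so we work on $\{Q_{\bp}>0\}$. Write $\bp'-\bp=b(\bu-\bu')$ with $\bu,\bu'\in\PS$. The ratios $y_i=q_i(\bu)/q_i(\bp)$ and $y_i'=q_i(\bu')/q_i(\bp)$ lie in $[e^{-\alpha},e^\alpha]$. By \eqref{eq:psi},
\[
\Big|\frac{q_i(\bp_z)}{q_i(\bp)}\Big|^2\le1+2b\operatorname{Re}(z)(y_i-y_i')+2\psi b^2|z|^2(y_i+y_i')=\frac{q_i(\bv)}{q_i(\bp)},
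\]
where $\bv=\bp+2b\operatorname{Re}(z)(\bu-\bu')+2\psi b^2|z|^2(\bu+\bu')$. Multiplying over $i$ gives $|Q_{\bp_z}|^2/Q_{\bp}\le Q_{\bv}$. By \eqref{eq:mass}, $\int Q_{\bv}=(1+4\psi b^2|z|^2)^n$, which proves the first bound.

Cauchy--Schwarz now gives $\int|Q_{\bp_z}|\le e^{2Nb^2|z|^2}$. Applying \eqref{eq:mass} to the vector of moduli of $\bp_z$ gives $\int|Q_{\bp_z}|\le\|\bp_z\|_1^n\le(1+2b|z|)^n$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $G_z=\sum_jz^jA_j$ be a polynomial with coefficients in $L^1$, such that $\|G_z\|_1\le e^L$ for $|z|=22$. If $\mu_0,\mu_1$ are probability measures on $[0,1]$ with the same first $L$ moments, then
\[
\frac12\Big\|\int G_t\,(\mu_1-\mu_0)(dt)\Big\|_1\le8^{-L}.
\]
\end{lemma}

\begin{proof}
Cauchy's formula gives $\|A_j\|_1\le e^L22^{-j}$. The moment differences vanish for $j\le L$ and are at most one in absolute value otherwise. The left side is therefore at most $e^L\sum_{j>L}22^{-j}\le(e/22)^L\le8^{-L}$.
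\end{proof}

\subsection{Two-point bounds}

The next lemma is Le Cam's method. For non-interactive and sequential mechanisms, bounds of type (ii) appear in \cite{DJW,RS}.

\begin{lemma}\label{lem:two}
For $\bp,\bp'\in\PS$, let $\Delta=|F(\bp)-F(\bp')|$. Then:
\begin{enumerate}
\item[(i)] $\Delta\le4r$ if $\|Q_{\bp}-Q_{\bp'}\|_\TV\le1/2$;
\item[(ii)] $\Delta\le4r\lceil4\|\bp-\bp'\|_\TV/\sigma\rceil$;
\item[(iii)] $\Delta\le4r\lceil\pi\sqrt n\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding the two risks gives $2r^2\ge\frac12\Delta^2\int Q_{\bp}\wedge Q_{\bp'}\ge\Delta^2/4$.

(ii) Cut the segment from $\bp$ to $\bp'$ into steps of total variation $b\le\sigma/4$. Across one step, the law of $Z$ moves by at most $nb$ in total variation. By the first bound of Lemma~\ref{lem:complex}, it also moves by at most $\frac12(e^{4Nb^2}-1)^{1/2}$. One of these two numbers is at most $1/2$, so (i) applies to each step.

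(iii) Follow the path $\cos^2\theta\,\bp+\sin^2\theta\,\bp'$, $\theta\in[0,\pi/2]$, in steps $\epsilon\le1/(2\sqrt n)$. The sample can be generated from $n$ Bernoulli$(\sin^2\theta)$ variables, whose Hellinger affinity across one step is $\cos^n\epsilon$. The total variation distance is thus at most $(1-\cos^{2n}\epsilon)^{1/2}\le\sqrt n\,\epsilon\le1/2$, and (i) applies again.
\end{proof}

\subsection{Conclusion of the proof}

\textit{Step 1: the mixtures are close.} Let $M_0,M_1$ be the laws of $Z$ when the data have law $\bar\bp(\bt)$, with $\bt\sim\mu_0^{\otimes m}$ and $\bt\sim\mu_1^{\otimes m}$ respectively. As in \cite[Lemma 4]{Iss}, replace $\mu_0$ by $\mu_1$ one coordinate at a time. At step $j$, condition on the other coordinates.

Suppose that the segment of Definition~\ref{def:adm} lies in $\PS$. Its endpoints are within total variation $b$. By \eqref{eq:cond}, we have $2Nb^2|z|^2\wedge2nb|z|\le L$ for $|z|=22$. Lemmas~\ref{lem:complex} and~\ref{lem:cauchy} then bound the distance between the two conditional mixtures by $8^{-L}$. The segment leaves $\PS$ with probability at most $8^{-L}$. Summing over $j$,
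\begin{equation}\label{eq:hybrid}
\|M_1-M_0\|_\TV\le2m\,8^{-L}.
\end{equation}

\textit{Step 2: the risk controls the oscillation.} We have $\|\bar\bp(\bt)-\bp\|_\TV\le mb\le mL\sigma/44$. By Lemma~\ref{lem:two}(ii), all the values $F(\bar\bp(\bt))$ lie within $4rmL$ of $F(\bp)$. Let $\widetilde F$ be the projection of $\widehat F$ onto this interval. Its bias at each $\bar\bp(\bt)$ is at most $r$ in absolute value.

\textit{Step 3: comparison of means.} Let $\Delta$ be the difference of the two expectations in the theorem. Since $m\le2^{L-1}$,
\[
|\Delta|\le2r+\big|\E_{M_1}\widetilde F-\E_{M_0}\widetilde F\big|\le2r+16r\,m^2L\,8^{-L}\le2r+4rL2^{-L}\le4r .
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof2}

For $\omega\in\{-1,1\}^m$, let $\bp_{t,\omega}$ give masses $b(1\pm t\omega_j)$ to the symbols $2j-1$ and $2j$, and mass $1-2mb\ge1/2$ to the symbol $S$. For every $\omega$,
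\[
|F_\varphi(\bp_{t,\omega})-F_\varphi(\bp_{t',\omega})|=m|\varphi_b(t)-\varphi_b(t')| .
\]
Condition on the shared randomness, and let $y_{i,x}\in[e^{-\alpha},e^\alpha]$ be the density of $K_i(\cdot\mid x)$ with respect to $K_i(\cdot\mid S)$. Under $\bp_{t',\omega}$, the density of $Z_i$ is at least $1/2$. The $\chi^2$ divergence between the two laws of $Z_i$ is therefore at most
\[
2b^2(t-t')^2\int\Big(\sum_{j\le m}\omega_j(y_{i,2j-1}-y_{i,2j})\Big)^2dK_i(\cdot\mid S).
\]
By \eqref{eq:psi}, its average over uniform $\omega$ is at most $8\psi mb^2(t-t')^2$. Use $\KL\le\chi^2$, sum over $i$, and average over the shared randomness. For some $\omega$, the KL divergence between the two laws of $Z$ is then at most $8Nmb^2(t-t')^2\le1/2$. Pinsker's inequality and Lemma~\ref{lem:two}(i) finish the proof.\qed

\appendix
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\section{Lower bounds in Theorems~\ref{thm:entropy} and~\ref{thm:power}}\label{app:lower}

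\subsection{A common formulation}

We treat entropy as the case $\gamma=1$. From now on, constants may depend on $\gamma\in(0,2)$, and $T_d$ is the Chebyshev polynomial of degree $d$. For $x\in[0,1]$, put
\begin{equation}\label{eq:h}
h(x)=\int_0^\infty\Big(\frac x{x+\tau}-\frac x{1+\tau}\Big)\tau^{\gamma-1}d\tau
=\begin{cases}-x\log x,&\gamma=1,\\[2pt] \dfrac{\pi}{\sin\pi\gamma}\,(x^\gamma-x),&\gamma\ne1.\end{cases}
\end{equation}
Estimating $H$ or $F_\gamma$ is equivalent to estimating $F=F_h$. This functional has range $[0,V]$, where $V=Sh(1/S)$. Define
\[
B(m,\delta)=\int_0^\delta\frac{m\,\tau^{\gamma-1}}{1+m\tau}\,d\tau .
\]
This function is increasing in both arguments, and it changes by at most a constant factor when they do. For $m\delta\le1$ we have $B(m,\delta)\asymp m\delta^\gamma$. Let $\kappa=s$ for the classes ni and pub, and $\kappa=1$ for the class int. The following table gives the orders of $V$ and $B$, and defines $U$.
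\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
&\gamma<1&\gamma=1&\gamma>1\\ \hline
V&S^{1-\gamma}&\log S&1\\
B(m,\delta)\text{ for }m\delta\ge1&m^{1-\gamma}&\log(1+m\delta)&\delta^{\gamma-1}\\
U&0&\kappa\log^2(eN)/N&(1+\kappa^{3-2\gamma})/N
\end{array}
\]
Theorems~\ref{thm:entropy} and~\ref{thm:power} say that the minimax risk has order
\begin{equation}\label{eq:goal}
B(S,\rho)^2+V^2/n+U .
\end{equation}
In the rest of this appendix, $r^2$ is the maximal risk of an arbitrary procedure in the class considered.

\subsection{The last two terms}

Lemma~\ref{lem:two}(iii) gives $r^2\gtrsim V^2/n$. Since $h\ge0$ and $h(0)=h(1)=0$, Lemma~\ref{lem:two}(ii) applied to $\be_1$ and $(1-x)\be_1+x\be_2$ gives
\begin{equation}\label{eq:twopt}
r\ge h(x)/4\qquad\text{for }0\le x\le\sigma/4 .
\end{equation}
The choice $x=1/(4\sqrt N)$ proves $r^2\gtrsim U$ when $\kappa<3$.

When $\kappa=s\ge3$, apply Theorem~\ref{thm:local} with $m=\lfloor s/3\rfloor$, $b=1/(4m)$ and $|t-t'|=\epsilon:=\frac14\sqrt{m/N}$. Note that $\epsilon\le\frac14N^{-1/4}$. For $\gamma=1$,
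\[
m\big(h_b(1-\epsilon)-h_b(1)\big)=\tfrac14\big(2\log2-(2-\epsilon)\log(2-\epsilon)-\epsilon\log\epsilon\big)\ge\tfrac\epsilon4\log\tfrac2\epsilon .
\]
For $\gamma>1$, we have $|h_b'|\gtrsim b^\gamma$ on $[\frac12,\frac34]$, so $m|h_b(\frac12+\epsilon)-h_b(\frac12)|\gtrsim m^{1-\gamma}\epsilon$. Together with \eqref{eq:twopt}, these bounds give $r^2\gtrsim U$.

\subsection{Explicit priors}

\begin{lemma}\label{lem:priors}
Let $L\ge2$ be even, $m\ge1$, $0<b\le1/(44L)$ and $\delta=b/L^2$. There are probability measures $\nu_0,\nu_1$ on $[0,b]$, with the same first $L$ moments, such that:
\begin{enumerate}
\item[(i)] $m\int h\,d(\nu_1-\nu_0)\gtrsim B(m,\delta)$;
\item[(ii)] $\int h(y-x)\,(\nu_1-\nu_0)(dx)\ge0$ for $y\in[\frac12,1]$;
\item[(iii)] a sum of at most $m$ independent variables, each with law $\nu_0$ or $\nu_1$, exceeds $\frac12$ with probability at most $e^{-11L}$.
\end{enumerate}
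\end{lemma}

\begin{proof}
Let $\eta=(\delta/16)\wedge(1/m)$, $T(x)=T_L(1-2x/b)$ and
\[
\omega(x)=x\,(x-\eta)\,(1-8x/\delta)\,T(x).
\]
The zeros of $T$ are $y_i=b\sin^2(\theta_i/2)$, where $\theta_i=(2i-1)\pi/(2L)$ and $i\in[L]$. They satisfy
\[
y_i\ge\frac{\delta i^2}4,\qquad\qquad|T'(y_i)|=\frac{2L}{b\sin\theta_i}\ge\frac1{\sqrt{\delta y_i}} .
\]
So $\omega$ has $L+3$ simple zeros, all in $[0,b]$. Let $\nu$ be the signed measure with mass $1/\omega'(x)$ at each zero $x$. By partial fractions,
\begin{equation}\label{eq:pf}
\int\frac{\nu(dx)}{z-x}=\frac1{\omega(z)} .
\end{equation}
Expanding at $z=\infty$ shows that $\nu$ annihilates all polynomials of degree at most $L+1$.

Since $|T_L'|\le L^2$ on $[-1,1]$, we have $T\ge3/4$ on $[0,\delta/8]$. Hence $x/|\omega'(x)|\le8/3$ at $x=\eta$ and at $x=\delta/8$. At $x=y_i$,
\[
\frac{y_i}{|\omega'(y_i)|}\le\frac{\sqrt{\delta y_i}}{(3y_i/4)(4y_i/\delta)}\le\frac8{3i^3}.
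\]
Therefore $\int x\,d|\nu|\le9$ and $|\nu|((0,b])\le9/\eta$. Let $\nu_1$ and $\nu_0$ be the positive and negative parts of $\eta\nu/72$ on $(0,b]$, each completed to a probability measure by an atom at $0$. Then $\nu_1-\nu_0=\eta\nu/72$, and both means are at most $1/(8m)$.

For (iii), use $e^{x/b}\le1+(e-1)x/b$ on $[0,b]$. By Markov's inequality, the probability is at most $\exp(-\frac1{2b}+\frac{e-1}{8b})\le e^{-1/(4b)}\le e^{-11L}$.

By \eqref{eq:h} and \eqref{eq:pf},
\[
\int h\,d\nu=\int_0^\infty\frac{\tau^\gamma\,d\tau}{\omega(-\tau)},\qquad\qquad\int h(y-x)\,\nu(dx)=-\int_0^\infty\frac{\tau^\gamma\,d\tau}{\omega(y+\tau)} .
\]
As $L$ is even, $\omega$ is positive on $(-\infty,0)$ and negative on $(b,\infty)$. This proves (ii). For $0<\tau\le\delta$ we have $T(-\tau)\le e^{2\sqrt{\tau/\delta}}\le e^2$, so $\omega(-\tau)\le9e^2\tau(\tau+\eta)$. Thus
\[
m\int h\,d(\nu_1-\nu_0)\gtrsim\int_0^\delta\frac{m\eta}{\tau+\eta}\,\tau^{\gamma-1}d\tau .
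\]
The fraction equals $m/(1+m\tau)$ if $\eta=1/m$, and it is at least $m/17$ if $\eta=\delta/16$. This proves (i).
\end{proof}

\subsection{The first term}

Let $1\le m<S$, let $L$ be the least even integer with $L\ge\log_2(2m)$, and put
\[
b=\tfrac1{44}\big(\lambda(L)\wedge L^{-1}\big),\qquad\qquad\delta=b/L^2 .
\]
Take $\bp=\be_S$ and $\bv_j=b(\be_j-\be_S)$. Let $\mu_0,\mu_1$ be the measures of Lemma~\ref{lem:priors}, rescaled to $[0,1]$. They are $L$-admissible by (iii).

To bound the difference of means in Theorem~\ref{thm:main}, change one coordinate at a time. If the other perturbed symbols have total mass at most $1/2$, then by (ii) the conditional mean of $F$ increases by at least $\int h\,d(\nu_1-\nu_0)$. Otherwise it changes by at most $(m+1)\max h$. The second case has probability at most $m^{-11}$, and it can occur only if $mb>1/2$. Hence
\[
r\ \ge\ c\,B(m,\delta)-Cm^{-9}\,\mathbf 1\{mb>1/2\}.
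\]
If $mb>1/2$, then $\delta\ge1/(2mL^2)$ and $B(m,\delta)\gtrsim m^{-1}L^{-4}$. So there is a constant $m_0\ge2$ such that
\begin{equation}\label{eq:biaslb}
r\gtrsim B(m,\delta)\qquad\text{for }m_0\le m<S .
\end{equation}

Take $m=S-1$ if $\gamma\le1$, and $m=\lfloor S\wedge\rho^{-1}\rfloor-1$ if $\gamma>1$. There are three cases.
\begin{itemize}
\item Suppose that $m<m_0$. Then $B(S,\rho)\lesssim\sigma^\gamma\lesssim h(\sigma/4)\lesssim r$, by \eqref{eq:twopt}.
\item Suppose that $m\ge m_0$, and that $\gamma>1$ or $S\le\sigma^{-2}$. Then $L\asymp\ell$. Hence $\lambda(L)/L^2\asymp\rho$ and $L^{-3}\gtrsim1/s\ge\rho$, so $\delta\gtrsim\rho$. Now \eqref{eq:biaslb} gives $r\gtrsim B(m,\rho)\asymp B(S,\rho)$.
\item Suppose that $m\ge m_0$, $\gamma\le1$ and $S>\sigma^{-2}$. Then $\delta\gtrsim S^{-3/4}$, and \eqref{eq:biaslb} gives $r\gtrsim V\gtrsim B(S,\rho)$.
\end{itemize}
This completes the proof of the lower bound \eqref{eq:goal}.

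\section{Upper bounds in Theorems~\ref{thm:entropy} and~\ref{thm:power}}\label{app:upper}

If $\sigma$ is bounded below by a constant, then $B(S,\rho)\asymp V$ and the zero estimator attains \eqref{eq:goal}. We therefore assume that $\sigma$ is small. In particular, $N=n\psi$ and $n$ are large. We write $\|\cdot\|_j$ for the $L^j$ norm of a random variable.

\subsection{The mechanism}

We use the optimized unary encoding of \cite{WBLJ}. Let $q=1/(e^\alpha+1)$. User $i$ releases bits $Z_{i1},\dots,Z_{iS}$ that are independent given $X_i$, with mean $1/2$ for $k=X_i$ and mean $q$ otherwise. The density of this message with respect to Bernoulli$(q)^{\otimes S}$ takes only the values $1/(2q)$ and $1/(2-2q)$, so the mechanism is $\alpha$-LDP. The variables $W_{ik}=(Z_{ik}-q)/(\frac12-q)$ satisfy
\begin{equation}\label{eq:W}
\E W_{ik}=p_k,\qquad\E W_{ik}W_{il}=(2p_k+4/\psi)\mathbf 1\{k=l\},\qquad|W_{ik}|\le2\sqrt{1+4/\psi}.
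\end{equation}
Split the users into three groups of size $n'=\lfloor n/3\rfloor$.

\textit{First group.} Let $Y_k$ be the average of the $W_{ik}$ over this group, projected onto $[0,1]$. For $u\ge1$,
\[
\PP\Big(|Y_k-p_k|>C\big(\sqrt{p_ku/n}+\lambda(u)\big)\Big)\le2e^{-u}.
\]
This is Bernstein's inequality for $u\le n$, and it is trivial for $u>n$. Let $K=\lceil4/(2-\gamma)\rceil$, let $d\ge K$ be an integer, and set
\[
\Lambda=C_1\lambda(d),\qquad\qquad\rho_d=\Lambda/d^2,
\]
where $C_1$ is a large universal constant. All our choices of $d$ will give $\Lambda\le1$. Taking $u=2dp_k/\Lambda$ and then $u=d$, and using $u/n\le\lambda(u)\le(u/d)\lambda(d)$, we get
\begin{equation}\label{eq:tails}
\PP(Y_k\le p_k/2)\le2e^{-2dp_k/\Lambda}\ \text{ if }p_k\ge2\Lambda,\qquad\quad\PP(Y_k>\Lambda)\le2e^{-d}\ \text{ if }p_k\le\Lambda/2 .
\end{equation}
Let $\xi_k=1+p_k/(Y_k\vee\Lambda)$, so that $Y_k\vee\Lambda\ge(p_k+\Lambda)/\xi_k$. The tail bounds give, for each fixed $j$,
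\begin{equation}\label{eq:moments}
\|\xi_k\|_j\lesssim1,\qquad\qquad\|Y_k-p_k\|_j^2\lesssim w_k:=\sigma^2+\frac{p_k}n\le\frac{\Lambda(p_k+\Lambda)}d .
\end{equation}

\textit{Second group.} The statistician draws a Poisson variable $M$ with mean $\bar n=n'/2$. For a polynomial $P$ and a symbol $k$, define $\widehat P^{\,k}$ by linearity, replacing each power $x^j$ with
\[
\bar n^{-j}\sum_{i_1,\dots,i_j\le M\text{ distinct}}W_{i_1k}\cdots W_{i_jk}.
\]
We analyze this statistic as if the group were infinite. The final estimator of $F$ is projected onto $[0,V]$, and is set to $0$ if $M>n'$. This adds at most $V^2e^{-cn}\lesssim V^2/n$ to the risk. Averaging over $M$ removes the randomization without increasing the risk.

The exponential generating function of the statistics above is $G_k(z)=\prod_{i\le M}(1+zW_{ik}/\bar n)$. By \eqref{eq:W},
\[
\E\,G_k(z)G_l(z')=\exp\big(zp_k+z'p_l+zz'v_k\mathbf 1\{k=l\}\big),\qquad v_k=\frac{2p_k+4/\psi}{\bar n}\lesssim w_k .
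\]
Comparing coefficients shows that statistics attached to different symbols are uncorrelated, and that
\begin{equation}\label{eq:var}
\E\widehat P^{\,k}=P(p_k),\qquad\qquad\operatorname{Var}\widehat P^{\,k}=\sum_{j\ge1}\frac{v_k^j}{j!}\,P^{(j)}(p_k)^2 .
\end{equation}

\subsection{Local polynomial approximation}

For later use, we work with an arbitrary part of the integral \eqref{eq:h}. Let $x_0=1$ if $\gamma\le1$, and $x_0=0$ if $\gamma>1$. For an interval $I\subseteq(0,\infty)$, put
\[
f(x)=f_I(x)=x\,g(x),\qquad\qquad g(x)=\int_I\Big(\frac1{x+\tau}-\frac1{x_0+\tau}\Big)\tau^{\gamma-1}d\tau .
\]
For $I=(0,\infty)$, the functionals $F_f$ and $F$ differ by a known constant. Uniformly in $I$, we have $|g^{(j)}(x)|\lesssim_jx^{\gamma-1-j}$ for $j\ge1$, and hence $|f^{(j)}(x)|\lesssim_jx^{\gamma-j}$ for $j\ge2$. On $(0,1]$ we also have $|f'(x)|\lesssim x^{\gamma-1}$ if $\gamma\ne1$, and $|f'(x)|\le\log(e/x)$ if $\gamma=1$.

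Define the slope $a_k=f'(Y_k\vee\Lambda)$, and set
\[
R_{k,\tau}(x)=\begin{cases}\dfrac{T_d(1-x/\Lambda)}{T_d(1+\tau/\Lambda)},&Y_k\le\Lambda,\\[10pt]\Big(\dfrac{Y_k-x}{Y_k+\tau}\Big)^{4K},&Y_k>\Lambda,\end{cases}
\qquad
P_k(x)=f(x)-a_kx-\int_I\frac{x\,R_{k,\tau}(x)}{x+\tau}\,\tau^{\gamma-1}d\tau .
\]
Since $R_{k,\tau}(-\tau)=1$, the quotient $(1-R_{k,\tau}(x))/(x+\tau)$ is a polynomial in $x$, and hence so is $P_k$. In the first case $P_k$ has degree at most $d$. In the second case, $P_k(x)+a_kx$ is $x$ times the Taylor polynomial of $g$ at $Y_k$ of degree $4K-1$. Let $\widehat P_k$ be the statistic of the second group for the polynomial $P_k$ and the symbol $k$.

\begin{proposition}\label{prop:upper}
There is a constant $C_2\ge1$ such that
\[
\Big\|\sum_k(\widehat P_k+a_kp_k)-F_f(\bp)\Big\|_2\lesssim\int_I\frac{S\,\tau^{\gamma-1}}{1+S\tau}\Big(1+\frac\tau{\rho_d}\Big)^{-K}d\tau+(C_2^dS)^{1/2}\Lambda^\gamma+n^{-\gamma/2}\mathbf 1\{\gamma>1\}.
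\]
\end{proposition}

\begin{proof}
We condition on the first group, and drop the index $k$ when it is fixed.

\textit{Step 1: bias.} We claim that
\begin{equation}\label{eq:resid}
\|R_\tau(p)\|_2\lesssim(1+\tau/\rho_d)^{-K}.
\end{equation}
The $K$ largest zeros of $T_d$ lie within $O(d^{-2})$ of $1$. Factoring $T_d$ therefore gives $T_d(1+\tau/\Lambda)\gtrsim(1+\tau/\rho_d)^K$. The numerator $|T_d(1-p/\Lambda)|$ is at most $1$ if $p\le2\Lambda$, and at most $(2p/\Lambda)^d\le e^{dp/\Lambda}$ otherwise. With \eqref{eq:tails}, this bounds the contribution of $\{Y\le\Lambda\}$ to \eqref{eq:resid}.

On $\{Y>\Lambda\}$ we have $Y+\tau\ge(p+\Lambda+\tau)/\xi$. By \eqref{eq:moments} and Cauchy--Schwarz, this event contributes at most a constant times
\[
\Big(\frac w{(p+\Lambda+\tau)^2}\Big)^{2K}\le\Big(\frac\Lambda{d(\Lambda+\tau)}\Big)^{2K}\le\Big(\frac{\rho_d}{\rho_d+\tau}\Big)^K .
\]
This proves \eqref{eq:resid}. By concavity, $\sum_kp_k/(p_k+\tau)\le S/(1+S\tau)$. Minkowski's inequality now bounds the $L^2$ norm of the conditional bias by the first term of the statement.

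\textit{Step 2: variance on $\{Y\le\Lambda\}$.} Since $f(0)=0$ and $|f''(x)|\lesssim x^{\gamma-2}$, we have $|f(x)-f'(\Lambda)x|\lesssim\Lambda^\gamma$ on $[0,2\Lambda]$. On the same interval, the integral in the definition of $P$ is $O(\rho_d^\gamma)$, by the lower bound on $T_d(1+\tau/\Lambda)$. So $|P|\lesssim\Lambda^\gamma$ on $[0,2\Lambda]$.

By Bernstein's growth lemma, a polynomial of degree at most $d$ that is bounded by one on $[-1,1]$ is bounded by $(1+2|z|)^d$ on $\mathbb C$. Thus $|P(z)|\lesssim\Lambda^\gamma(3+2|z|/\Lambda)^d$. Now use \eqref{eq:var}, the inequality $j!\le d^j$ for $j\le d$, and Parseval's identity. Since $\sqrt{dv}\lesssim p+\Lambda$, the conditional variance is at most
\[
\max_{|z-p|=\sqrt{dv}}|P(z)|^2\lesssim\Lambda^{2\gamma}\big(C(1+p/\Lambda)\big)^{2d}.
\]
By \eqref{eq:tails}, its expectation on $\{Y\le\Lambda\}$ is $O(C_2^d\Lambda^{2\gamma})$.

\textit{Step 3: variance on $\{Y>\Lambda\}$.} Here $P$ has degree at most $4K$, with $P'(Y)=0$ and $|P^{(j)}(Y)|\lesssim Y^{\gamma-j}$ for $j\ge2$. Since $|p-Y|\le\xi Y$, Taylor's formula gives
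\[
|P'(p)|\lesssim|p-Y|\,Y^{\gamma-2}\xi^{4K},\qquad\qquad|P^{(j)}(p)|\lesssim Y^{\gamma-j}\xi^{4K}\quad(j\ge2).
\]
Also $v\lesssim(p+\Lambda)^2\le\xi^2Y^2$. By \eqref{eq:var}, the conditional variance is at most a constant times $v\,[(p-Y)^2+v]\,(p+\Lambda)^{2\gamma-4}\xi^C$. By \eqref{eq:moments}, its expectation on $\{Y>\Lambda\}$ is at most a constant times
\begin{equation}\label{eq:varB}
w^2(p+\Lambda)^{2\gamma-4}\,\PP(Y>\Lambda)^{1/2}\ \lesssim\ \Lambda^{2\gamma}\,\PP(Y>\Lambda)^{1/2}+(p/n)^\gamma\mathbf 1\{\gamma>1\},
\end{equation}
where we used $1/n\le\sigma\le\Lambda$. The $\widehat P_k$ are conditionally uncorrelated, so summing over $k$ finishes the proof.
\end{proof}

\subsection{The linear term}

The third group estimates $\sum_ka_kp_k$. Without interaction, we average $\sum_ka_kW_{ik}$ over this group. By \eqref{eq:W}, the result is conditionally unbiased, with variance at most a constant times
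\begin{equation}\label{eq:lin}
\frac1N\sum_ka_k^2+\frac1n\sum_kp_ka_k^2 .
\end{equation}

With interaction, the slopes are published first, as in the two-step procedures of \cite{BI,BRS}. A user with $a_{X_i}=a$ rounds $a$ at random, without bias, to $0$ or to $\operatorname{sign}(a)2^{\lceil\log_2|a|\rceil}$. The user then applies unary encoding on the finite set of possible rounded values, and the statistician estimates the mean rounded value as above. The squares of the possible values sum to $O(\max_ka_k^2)$. So \eqref{eq:lin} holds with $\max_ka_k^2$ in place of $\sum_ka_k^2$.

In both models, the mean squared error of this step is at most a constant times
\begin{equation}\label{eq:lin2}
\ell^2S\Lambda^{2\gamma}+V^2/n+U .
\end{equation}
To check this, note that \eqref{eq:moments} gives $\|a_k\|_4\lesssim(p_k+\Lambda)^{\gamma-1}$ for $\gamma\ne1$, and $\|a_k\|_4\lesssim\log(e/p_k)$ for $\gamma=1$.
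\begin{itemize}
\item Let $\gamma<1$. The first term of \eqref{eq:lin} is $O(S\Lambda^{2\gamma})$. The mean of the second is $O(S\Lambda^{2\gamma})$ if $\gamma\le1/2$, and $O(n^{-1}\sum_kp_k^{2\gamma-1})=O(V^2/n)$ otherwise.
\item Let $\gamma=1$. The second term has mean $O(V^2/n)$, because $\sum_kp_k\log^2(e/p_k)\lesssim\log^2S$. For the first, use $|a_k|\le\log(e/\sigma)\le\log(eN)$. This gives $O(U)$ with interaction, or if $S=s$. If $S>s$, then $\log(e/\sigma)=\ell$, and the first term is at most $\ell^2S\Lambda^2$.
\item Let $\gamma>1$. Then $|a_k|\lesssim1$, which settles the second term and the interactive case. The first term has mean $O(S\Lambda^{2\gamma}+(1+S^{3-2\gamma})/N)$. If $S>s$, then $S^{3-2\gamma}/N\le S\sigma^{2\gamma}\le S\Lambda^{2\gamma}$.
\end{itemize}

\subsection{Choice of the degree}

Let $\beta=1+\gamma/2\in(1,2)$.

\textit{Case $S\le\sigma^{-\beta}$.} Then $S\le s^\beta$. Take $I=(0,\infty)$ and $d=K+\lfloor c\ell\rfloor$, with $c>0$ so small that $C_2^d\lesssim s^{(2-\beta)/2}$. We have $\rho_d\asymp\rho$ and $\Lambda\asymp\ell^2\rho$. Since $K>\gamma$, the integral in Proposition~\ref{prop:upper} is $O(B(S,\rho))$. Since $s\rho\le1$,
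\[
\ell^2C_2^dS\Lambda^{2\gamma}\lesssim s^2\rho^{2\gamma}\asymp B(s,\rho)^2\le B(S,\rho)^2 .
\]
Proposition~\ref{prop:upper} and \eqref{eq:lin2} now give the upper bound \eqref{eq:goal}, with no use of shared randomness.

\textit{Case $S>\sigma^{-\beta}$ and $\gamma\le1$.} Then $\rho\gtrsim S^{-c'}$ for some constant $c'<1$. So $B(S,\rho)\asymp V$, and the zero estimator suffices. This completes the proofs of Theorem~\ref{thm:entropy} and Theorem~\ref{thm:power}(i).

\textit{Case $S>\sigma^{-\beta}$ and $\gamma>1$.} Here $s=1/\sigma$, $\ell=\log(e/\sigma)$ and $B(S,\rho)\asymp\rho^{\gamma-1}$. As is common in locally private frequency estimation \cite{BS}, we reduce the alphabet by hashing. Use shared randomness to draw a uniformly random map $\chi:[S]\to[S']$, where $S'=\lfloor\sigma^{-\beta}\rfloor$, and apply the first case to the data $\chi(X_i)$. Their law is denoted by $\chi\bp$, and the values of $s$ and $\rho$ are unchanged.

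Let $c_k$ be the total mass of the other symbols mapped to $\chi(k)$, and let $\Gamma=\sum_kp_kc_k\in[0,1]$. Then $\E\Gamma\le1/S'$. By subadditivity and concavity of $x^{\gamma-1}$,
\[
0\le F_\gamma(\chi\bp)-F_\gamma(\bp)=\sum_kp_k\big[(p_k+c_k)^{\gamma-1}-p_k^{\gamma-1}\big]\le\Gamma^{\gamma-1}.
\]
The second moment of this difference is at most $S'^{-(1\wedge(2\gamma-2))}$. This is $O(\rho^{2\gamma-2})$, because $\beta(1\wedge(2\gamma-2))>2\gamma-2$. Theorem~\ref{thm:power}(ii) follows.

\section{Proof of Theorem~\ref{thm:power}(iii)}

It remains to treat $\gamma\in(1,2)$ and $\sigma^{-\beta}<S\le\sigma^{-A}$ without shared randomness. Constants may now depend on $A$, and $\sigma$ is small. We must obtain a root mean squared error of order $\rho^{\gamma-1}+n^{-1/2}$. We call a mean squared error \emph{negligible} if it is $O(\sigma^{2\gamma-2+\epsilon})$ for some fixed $\epsilon>0$. Such an error remains $O(\rho^{2\gamma-2})$ after multiplication by any power of $\ell$.

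A single fixed hash function fails for some $\bp$, and using many of them reduces the sample size available for each. We therefore split the functional into scales, and use more hash functions at the smoother scales. Let $J=\lceil\frac2{2-\gamma}\log_2\ell\rceil$. Cut $(0,\infty)$ into
\[
I_0=(0,\rho],\qquad I_j=(2^{j-1}\rho,2^j\rho]\quad(1\le j\le J),\qquad I_\infty=(2^J\rho,\infty).
\]
Write $f_j(x)=f_{I_j}(x)=-\int_{I_j}\frac{x^2}{x+\tau}\tau^{\gamma-2}d\tau$. We estimate each $F_{f_j}$ separately, and add the errors by the triangle inequality in $L^2$. Since $|F_{f_0}|\lesssim\rho^{\gamma-1}$, we estimate $F_{f_0}$ by zero.

\subsection{The largest scale}

Use half of the users and the non-interactive estimator of Appendix~\ref{app:upper}, with $I=I_\infty$ and $d=K+\lceil2\log S\rceil\asymp\ell$. We make one change: when $Y_k\le\Lambda$, we set $P_k=0$ and $a_k=0$.

We have $|f_\infty(x)|\lesssim(2^J\rho)^{\gamma-2}x^2$ and $\Lambda\asymp\ell^2\rho$. By \eqref{eq:tails}, the discarded symbols contribute an $L^2$ error at most a constant times
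\[
(2^J\rho)^{\gamma-2}\sum_kp_k^2\,\PP(Y_k\le\Lambda)^{1/2}\lesssim(2^J\rho)^{\gamma-2}\Lambda\lesssim\rho^{\gamma-1}.
\]
By \eqref{eq:resid}, the conditional bias of the other symbols is also $O(\rho^{\gamma-1})$ in $L^2$.

By \eqref{eq:tails} and the choice of $d$, we have $\sum_k\PP(Y_k>\Lambda)^{1/2}\lesssim1/\Lambda$. The variances \eqref{eq:varB} therefore sum to $O(\Lambda^{2\gamma-1}+n^{-\gamma})$. Since $(p_k+\Lambda)^{2\gamma-2}\lesssim\Lambda^{\gamma-2}(p_k+\Lambda)$, the mean of \eqref{eq:lin} is at most a constant times
\[
\sigma^2\Lambda^{\gamma-2}\sum_k(p_k+\Lambda)\,\PP(Y_k>\Lambda)^{1/2}+\frac1n\lesssim\Lambda^\gamma+\frac1n .
\]
Apart from $1/n$, all these variance terms are negligible.

\subsection{The intermediate scales}

Let $S'=\lfloor\sigma^{-3/2}\rfloor$ and $m=\lfloor\sigma^{-5/4}\rfloor$. The next lemma adapts the collision count for expanders from \cite{BGI}.

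\begin{lemma}\label{lem:expander}
For each integer $1\le G\le\sigma^{-1/30}$, there are maps $\chi_1,\dots,\chi_G:[S]\to[S']$ such that, for all $\bp\in\PS$ and $1\le j\le J$,
\[
\frac1G\sum_{g=1}^G\big|F_{f_j}(\chi_g\bp)-F_{f_j}(\bp)\big|\lesssim\frac{(2^j\rho)^{\gamma-1}}G+m^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $a=\lceil5(A+1)\rceil$. We first find maps such that
\begin{equation}\label{eq:exp}
\sum_g\big(|T|-|\chi_g(T)|\big)\le a|T|\qquad\text{for all }T\subseteq[S]\text{ with }|T|\le m .
\end{equation}
Choose the maps at random. For a set $T$ of size $t\le m$, reveal the $Gt$ values $\chi_g(k)$ one at a time. Each repeats an earlier value of the same map with conditional probability at most $m/S'$. So \eqref{eq:exp} fails for $T$ with probability at most
\[
\binom{Gt}{at}\Big(\frac m{S'}\Big)^{at}\le\Big(\frac{eGm}{S'}\Big)^{at}\le\sigma^{(A+1)t}.
\]
There are at most $\sigma^{-At}$ such sets, and $\sum_{t\ge1}\sigma^t<1$. Hence suitable maps exist.

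Sort the symbols by decreasing probability, and cut them into consecutive blocks of size $m$. Call a symbol $g$-redundant if an earlier symbol of its block has the same image under $\chi_g$. Let $\epsilon_g$ be the total mass of these symbols. Applying \eqref{eq:exp} to the initial segments of each block and summing by parts gives $\sum_g\epsilon_g\le a$. Since $|f_j'|\lesssim(2^j\rho)^{\gamma-1}$, deleting the $g$-redundant symbols changes both $F_{f_j}(\chi_g\bp)$ and $F_{f_j}(\bp)$ by $O((2^j\rho)^{\gamma-1}\epsilon_g)$. This gives the first term.

After the deletion, write the mass mapped to $i\in[S']$ as $x_i+y_i$, where $x_i$ comes from the first block and $y_i$ from the others. Each block contributes at most one symbol to $i$. The largest mass in a block is at most the average mass in the previous block, so $y_i\le1/m$. Since $|f_j'(x)|\lesssim x^{\gamma-1}$,
\[
\sum_i|f_j(x_i+y_i)-f_j(x_i)|\lesssim\sum_iy_i(x_i+y_i)^{\gamma-1}\le m^{1-\gamma}\sum_i(x_i+y_i)\le m^{1-\gamma}.
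\]
The sum $\sum_if_j(x_i)$ is exactly the contribution to $F_{f_j}(\bp)$ of the remaining symbols of the first block. The symbols outside that block have mass at most $1/m$, so they contribute $O(m^{1-\gamma})$.
\end{proof}

Let $\theta=\gamma/2$ and $\theta'=(2+\gamma)/4$. Then $\gamma-1<\theta<\theta'<1$ and $K(1-\theta')\ge1$. For scale $j$, use $G_j=\lceil2^{j\theta}\rceil$ sets of users, each of size $n_j=\lfloor c\,2^{-j\theta'}n\rfloor$. For a small constant $c$, this takes at most $n/2$ users in total. Take the maps of Lemma~\ref{lem:expander} with $G=G_j$. The $g$th set estimates $F_{f_j}(\chi_g\bp)$ by the non-interactive procedure of Appendix~\ref{app:upper} on the alphabet $[S']$, and we average over $g$. We choose $d\asymp\ell$ with $C_2^d\le\sigma^{-1/4}$.

Replacing $n$ by $n_j$ multiplies $\Lambda$ and $\rho_d$ by $O(2^{j\theta'})$, which is at most a power of $\ell$. The integral in Proposition~\ref{prop:upper} is therefore at most a constant times
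\[
\int_{I_j}\tau^{\gamma-2}\big(2^{j\theta'}\rho/\tau\big)^Kd\tau\lesssim(2^j\rho)^{\gamma-1}2^{-j}.
\]
Up to powers of $\ell$, the squares of the other two terms are at most $\sigma^{2\gamma-7/4}$ and $\sigma^\gamma$. Since $|a_k|\lesssim(2^J\rho)^{\gamma-1}$, the variance \eqref{eq:lin} is at most $\sigma^{2\gamma-3/2}$, again up to a power of $\ell$. These three errors are negligible. With Lemma~\ref{lem:expander}, the total $L^2$ error of the intermediate scales is at most a constant times
\[
\rho^{\gamma-1}+\sum_{j=1}^J\Big[(2^j\rho)^{\gamma-1}\big(2^{-j}+2^{-j\theta}\big)+m^{1-\gamma}\Big]\lesssim\rho^{\gamma-1}.
\]
Finally, $\ell\le\log(en)$, so the ratios $n/n_j$ and the number of sets are bounded by a power of $\log n$. The probability that some Poisson variable exceeds the size of its group is thus $O(1/n)$. This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:huge}}

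Fix a non-interactive mechanism without shared randomness. We place the masses of Lemma~\ref{lem:priors} on random symbols, drawn from a law that depends on the mechanism. Priors that depend on the mechanism were used to separate private from shared randomness in \cite{ACT}. Our choice of the law trades entropy for weak correlations, in the spirit of \cite{Eld}.

\textit{Step 1: the law of the symbols.} Let $q_i(\cdot\mid k)$ be the density of $K_i(\cdot\mid k)$ with respect to $K_i(\cdot\mid1)$, and keep the notation of Section~\ref{sec:proof1}. In the Hilbert space $\bigoplus_iL^2(K_i(\cdot\mid1))$, put $\Phi_k=(q_i(\cdot\mid k)-1)_{i\le n}$ and $\Phi\bu=\sum_ku_k\Phi_k$. Since $\alpha\le1$, we have $\|\Phi_k\|^2\le n(e^\alpha-1)^2\le eN$.

Let $\vartheta=\log S/(8eN)$, and let $\bu$ maximize $H(\bu)+\vartheta\|\Phi\bu\|^2$ over $\PS$. Entropy has infinite inward slope at the boundary, so $\bu$ is interior. The first-order condition is $u_k\propto\exp(2\vartheta\langle\Phi\bu,\Phi_k\rangle)$, which gives $\max_ku_k\le S^{-1/2}$. It also shows that, for every $\bu'\in\PS$,
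\[
\vartheta\|\Phi\bu'-\Phi\bu\|^2-\KL(\bu'\|\bu)=H(\bu')+\vartheta\|\Phi\bu'\|^2-H(\bu)-\vartheta\|\Phi\bu\|^2\le0 .
\]
By the Gibbs variational formula, for every $w$ in the Hilbert space,
\begin{equation}\label{eq:subg}
\log\E_{k\sim\bu}\,e^{\langle w,\Phi_k-\Phi\bu\rangle}=\sup_{\bu'}\big\{\langle w,\Phi\bu'-\Phi\bu\rangle-\KL(\bu'\|\bu)\big\}\le\frac{\|w\|^2}{4\vartheta}.
\end{equation}

\textit{Step 2: a better bound at complex arguments.} Let $\bp\in\PS$, $|\zeta|\le1/2$ and $G_\zeta=\E_{k\sim\bu}\,Q_{\bp+\zeta(\be_k-\bu)}$. The messages are independent, so for independent $k,k'\sim\bu$,
\[
\int\frac{|G_\zeta|^2}{Q_{\bp}}=\E_{k,k'}\prod_i\Big(1+|\zeta|^2\int\frac{q_i(\be_k-\bu)\,q_i(\be_{k'}-\bu)}{q_i(\bp)}\,dK_i(\cdot\mid1)\Big).
\]
Since $|q_i(\be_k-\bu)|\le(e^\alpha-1)q_i(\bp)$, every factor is positive. The product is therefore at most $\exp\langle w_{k'},\Phi_k-\Phi\bu\rangle$, where $w_{k'}=|\zeta|^2(q_i(\be_{k'}-\bu)/q_i(\bp))_{i\le n}$ satisfies $\|w_{k'}\|^2\le eN|\zeta|^4$. By \eqref{eq:subg} and Cauchy--Schwarz,
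\begin{equation}\label{eq:quartic}
\|G_\zeta\|_1\le\exp\big(e^2N^2|\zeta|^4/\log S\big).
\end{equation}

\textit{Step 3: the priors.} Let $L$ be the least even integer with $L\ge\log_2N$, and put
\[
b=c\,(D\wedge N)^{1/4}\sqrt{L/N},\qquad\delta=b/L^2,\qquad m=\lceil1/\delta\rceil .
\]
For a small universal $c$, the bound \eqref{eq:quartic} is at most $e^L$ when $|\zeta|=22b$. For large $N$, we also have $b\le1/(44L)$ and $m\le N$. Draw $x_1,\dots,x_m$ independently, either all from $\nu_0$ or all from $\nu_1$ (Lemma~\ref{lem:priors}). Independently, draw $k_1,\dots,k_m$ from $\bu$. Set
\[
\bar\bp=\bu+\sum_jx_j(\be_{k_j}-\bu)\quad\text{if }\sum_jx_j\le1,\qquad\qquad\bar\bp=\bu\quad\text{otherwise}.
\]
Change the law of the pairs $(x_j,k_j)$ one at a time. When the other $x_i$ sum to at most $1/2$, Lemma~\ref{lem:cauchy} applies to $z\mapsto G_{bz}$. As in \eqref{eq:hybrid}, the two mixture laws of $Z$ are within $2m8^{-L}\le2N^{-2}$ in total variation.

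\textit{Step 4: separation.} The $k_j$ are distinct with probability at least $1-m^2S^{-1/2}$. Suppose that they are distinct and that $\sum_jx_j\le1$. The $\ell_\gamma$ norms of $\bar\bp$ and of $(x_j)$ are then both at most one. They differ by at most the $\ell_\gamma$ norm of $\bu$, which is at most $S^{-(\gamma-1)/(2\gamma)}$. Under either prior, for $D$ large enough,
\[
\E\Big|F_\gamma(\bar\bp)-\sum_jx_j^\gamma\Big|\lesssim S^{-(\gamma-1)/(2\gamma)}+m\big(m^2S^{-1/2}+e^{-11L}\big)\lesssim N^{-2}.
\]
By Lemma~\ref{lem:priors}(i), the two means of $\sum_jx_j^\gamma$ differ by at least a constant times $B(m,\delta)\asymp\delta^{\gamma-1}$, and $\delta^{\gamma-1}\ge1/N$. We may assume that the estimator takes values in $[0,1]$. Comparing its means under the two mixtures shows that its maximal risk $r^2$ satisfies $2r\ge c'\delta^{\gamma-1}-CN^{-2}$. For large $N$,
\[
r^2\gtrsim\delta^{2\gamma-2}\asymp\frac{(D\wedge N)^{(\gamma-1)/2}}{(N\log^3N)^{\gamma-1}} .
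\]
The comparison with $\Rpub(F_\gamma)$ follows from Theorem~\ref{thm:power}(ii).\qed

\end{document}
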